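\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}

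\title{Concise tensors with maximal symmetries:\\ higher order and unbalanced formats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holtrup and Zuiddam (2026) proved that a concise $n\times n\times n$ tensor has stabilizer dimension at most $n^2+1$, and they classified the maximizers. We extend their theorem to every order: the largest stabilizer dimension of a concise tensor in $(\CC^n)^{\otimes k}$ is $\lfloor k/2\rfloor n^2+\lceil k/2\rceil-1$. The maximizers are the products of identity matrices, together with one null algebra tensor or one copy of $e_1\wedge e_2\wedge e_3$ when $k$ is odd. We also extend it to every format $a\times b\times c$ with $a\le b\le c$, where we prove the bound $b^2+(c-b)^2+1$ and find all tensors that attain it. Finally, we determine the largest stabilizer dimension in all these formats up to a factor $1+O(a^{-1/2})$.
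\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{stabilizer dimension} of a tensor counts its continuous symmetries. Conner, Gesmundo, Landsberg and Ventura \cite[Problem~3.5]{CGLV} asked how large it can be for a concise tensor, and which tensors are extremal. Holtrup and Zuiddam \cite{HZ} answered this for three factors of the same dimension. We answer it for any number of factors of the same dimension (Theorem~\ref{th:order}). For three factors of arbitrary dimensions we prove a bound that contains theirs, classify its equality cases (Theorem~\ref{th:format}), and find the maximum asymptotically (Theorem~\ref{th:asymp}).

The closest earlier work falls into three groups.

\emph{Cubic tensors of order three.} In format $n\times n\times n$, the maximum was found in \cite{CGLV} under the assumption that invertible slices exist in one, two or three directions. The result of \cite{HZ} assumes only conciseness.

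\emph{Matrix pencils.} Orbit dimensions of pairs of $b\times c$ matrices can be read off from the Kronecker normal form \cite{DE}. This approach is specific to formats with a factor of dimension two.

\emph{Qubits.} Lyons and Walck \cite{LW1,LW2} found the smallest orbits of the compact group $\mathrm{SU}(2)^k$ on $k$-qubit states. These are the orbits of products of singlets, with one unentangled qubit when $k$ is odd. Our answer for even $k$ has the same shape, although our group is different and our stabilizers need not be reductive.

\subsection{Basics, examples, previous results}

Let $T\in V_1\otimes\cdots\otimes V_k$, where $V_i$ is a complex vector space of dimension $n_i$. We write $G_T$ for the stabilizer of $T$ in $G=\GL(V_1)\times\cdots\times\GL(V_k)$, and $S\cong T$ if $S\in G\cdot T$. The image of the contraction map $V_i^*\to\bigotimes_{j\ne i}V_j$ is the \emph{slice span} in direction $i$. The tensor is \emph{concise} if these $k$ maps are injective. For $k=3$, the \emph{max-rank} $\Q_i(T)$ is the largest rank of a matrix in the $i$-th slice span. Matrix units are denoted by $E_{ij}$.

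We use the following standard facts.

\begin{lemma}[{\cite[\S8.3, \S21.2]{Hum}}]\label{lem:basic}
Let a connected linear algebraic group $\Gamma$ act on a projective variety, and let $O$ be an orbit.
\begin{enumerate}[\upshape(1)]
\item Every orbit in $\overline O\setminus O$ has smaller dimension than $O$.
\item Every Borel subgroup of $\Gamma$ has a fixed point in $\overline O$.
\end{enumerate}
\end{lemma}

A concise tensor $T$ of format $a\times b\times c$ is determined up to isomorphism by its slice span $L\subseteq\CC^{a\times b}$ in direction $3$, and $G_T$ is isomorphic to the stabilizer of $L$ in $\GL_a\times\GL_b$. So
\begin{equation}\label{eq:omega}
\dim G_T=a^2+b^2-\omega(L),
\end{equation}
where $\omega(L)$ is the dimension of the orbit of $L$ in the Grassmannian. In the following examples $n\ge2$.

\begin{example}[Identity matrices and products]\label{ex:prod}
The tensor $\mathsf I_n=\sum_{i=1}^n e_i\otimes e_i$ has stabilizer dimension $n^2$. By $S\otimes T$ we mean the product whose order is the sum of the orders of $S$ and $T$. For nonzero $S,T$, a pair $(g,h)$ fixes $S\otimes T$ exactly when $gS=\lambda S$ and $hT=\lambda^{-1}T$ for some $\lambda\in\CC^*$. Hence $\dim G_{S\otimes T}=\dim G_S+\dim G_T+1$.
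\end{example}

\begin{example}[Extended null algebra tensors]\label{ex:null}
For $0\le r\le n-1$, let $\mathsf N_{n,r}$ be the $n\times n\times(n+r)$ tensor with slices
\[
E_{11},\qquad E_{1i}\text{ and }E_{i1}\quad(2\le i\le r+1),\qquad E_{1i}+E_{i1}\quad(r+2\le i\le n).
\]
Then $\mathsf N_n\coloneqq\mathsf N_{n,0}$ is the null algebra tensor. Every $L$ in the orbit of the slice span satisfies $u\otimes v\in L\subseteq u\otimes\CC^n+\CC^n\otimes v$ for some nonzero $u,v$. Counting parameters gives $\omega(L)\le2(n-1)+(n-1+r)(n-1-r)=n^2-1-r^2$. So the stabilizer dimension is at least $n^2+r^2+1$.
\end{example}

\begin{example}[Identity plus a row]\label{ex:row}
Let $\mathsf R_n$ be the $n\times n\times(n+1)$ tensor with slices $I,E_{11},\dots,E_{1n}$. The orbit of its slice span consists of the spaces $L=\CC M+u\otimes\CC^n$ with $M$ invertible and $u\neq0$. Since $L$ determines the line $\CC u$, we have $\omega(L)=(n-1)+(n(n-1)-1)$. So the stabilizer dimension is $n^2+2$.
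\end{example}

Finally, let $\mathsf D=e_1\wedge e_2\wedge e_3\in(\CC^3)^{\otimes3}$. The result that we extend is the following.

\begin{theorem}[Holtrup--Zuiddam {\cite[Theorem~1.10]{HZ}}]\label{th:HZ}
A concise $n\times n\times n$ tensor has stabilizer dimension at most $n^2+1$. Up to isomorphism and permutation of the factors, the maximizers are $\mathsf N_n$ and, for $n=3$, also $\mathsf D$.
\end{theorem}

\subsection{Main results}

Our first result allows any order.

\begin{theorem}\label{th:order}
Let $k\ge2$, let $n_1\ge\cdots\ge n_k\ge2$, and let $T\in\CC^{n_1}\otimes\cdots\otimes\CC^{n_k}$ be concise. Then
\[
\dim G_T\le\frac12\sum_{i=1}^{2\lfloor k/2\rfloor}n_i^2+\lceil k/2\rceil-1.
\]
Up to isomorphism and permutation of the factors, the tensors attaining the bound are
\begin{enumerate}[\upshape(1)]
\item for even $k$, the products $\mathsf I_{d_1}\otimes\cdots\otimes\mathsf I_{d_{k/2}}$;
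\item for odd $k$, the products $\mathsf I_{d_1}\otimes\cdots\otimes\mathsf I_{d_{(k-3)/2}}\otimes S$, where $S=\mathsf N_{n_k}$, or $n_k=3$ and $S=\mathsf D$.
\end{enumerate}
In particular, the largest stabilizer dimension of a concise tensor in $(\CC^n)^{\otimes k}$ is exactly $\lfloor k/2\rfloor n^2+\lceil k/2\rceil-1$.
\end{theorem}

For $k=3$ and $n_1>n_2$, a different argument gives more precise information.

\begin{theorem}\label{th:format}
Let $2\le a\le b\le c$ and let $T\in\CC^a\otimes\CC^b\otimes\CC^c$ be concise. Then
\[
\dim G_T\le b^2+(c-b)^2+1.
\]
Up to isomorphism and permutation of the factors, the tensors attaining this bound are $\mathsf N_{n,r}$, $\mathsf R_n$ and $\mathsf D$. If $c>b$, then in fact $\dim G_T\le b^2+(c-b)^2+1-(b-a)$.
\end{theorem}

This gives the exact maximum and all maximizers in the formats $n\times n\times c$ with $n\le c\le2n-1$. It also gives the exact maximum $a^2+b^2-a-b+2$ whenever $c=a+b-1$, attained by the space of matrices supported on the first row and column. Together with a count on Young diagrams, it settles all formats asymptotically. Note that conciseness forces $c\le ab$.

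\begin{theorem}\label{th:asymp}
For $2\le a\le b\le c\le ab$, the largest stabilizer dimension of a concise $a\times b\times c$ tensor is
\[
b^2+\min(a,c-b)^2-\frac{c(ab-c)}{b^2}+O\Bigl(\frac{b^2}{\sqrt a}\Bigr),
\]
with an absolute implied constant.
\end{theorem}

The main term is at least $3b^2/4$, so the relative error is $O(a^{-1/2})$. We do not determine the exact maximum in every unbalanced format. Remark~\ref{rem:arith} shows that its lower-order terms involve rounding effects.

\subsection{Almost commuting matrix subspaces}

The proof of Theorem~\ref{th:order} uses no slice ranks. We filter the stabilizer Lie algebra by the set of factors on which an element acts, and do this for two opposite orderings of the factors. In each factor, the two resulting pieces commute up to a small subspace. We then apply the following inequality.

\begin{theorem}\label{th:commuting}
Let $P,Q,K,K'\subseteq\fsl_n$ be linear subspaces with
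\[
[P,Q]\subseteq K\subseteq P\cap Q,\qquad[K',Q]=0,\qquad\dim K\le\dim K'.
\]
Then $\dim P+\dim Q\le n^2-1$.
\end{theorem}

In particular, this gives a new and short proof of the inequality in Theorem~\ref{th:HZ}. We use that theorem only to identify the maximizers of format $n\times n\times n$.

\subsection{Related notions and work}

\begin{enumerate}[(1)]
\item \emph{Nuclei.} Infinitesimal symmetries acting on only two factors form the nuclei, or adjoint algebras, of a tensor. Brooksbank, Maglione and Wilson \cite{BMW} relate them to the full stabilizer Lie algebra by exact sequences. We use their dimensions to choose the ordering of the factors.
\item \emph{Profiles.} Sections~\ref{sec:profiles} and~\ref{sec:filtration} adapt the row and column profiles, the filtration and the invariant subspace argument of \cite[Sections~4 and~6]{HZ}. The new step is to fix generic covectors on two factors first. The resulting inclusion in Lemma~\ref{lem:good}(3) is an instance of Cartan's prolongation property of fundamental forms, see \cite{GH}. The degeneration to $\mathsf N_{n,r}$ in Section~\ref{sec:numerics} follows the one to $\mathsf N_n$ in \cite[Proposition~3.2]{CGLV}, which builds on \cite{BL}.
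\end{enumerate}

\section{Matrix subspaces}

\subsection{Subspaces that almost commute}

For a subspace $0\ne U\subsetneq\CC^n$, let $R_U\subseteq\fsl_n$ be the space of maps that kill $U$ and have image in $U$. The centralizer of $R_U$ in $\fsl_n$ is $R_U$. Indeed, a map commuting with all rank-one elements of $R_U$ acts on $U$ and on $\CC^n/U$ by the same scalar, and this scalar is zero if the map is traceless. We write $R_p$ when $U$ is spanned by $e_1,\dots,e_p$.

\begin{proof}[Proof of Theorem~\ref{th:commuting}]
The hypotheses define a closed, conjugation-invariant subset of a product of four Grassmannians. By Lemma~\ref{lem:basic}(2), we may assume that all four subspaces are stable under conjugation by upper triangular matrices. Each is then spanned by the diagonal matrices and the off-diagonal matrix units that it contains, and is closed under brackets with upper triangular matrices.

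We claim that $P\cap Q$ contains no nonzero diagonal matrix. Suppose that $t=\diag(t_1,\dots,t_n)$ is one, and choose $p$ with $t_p\ne t_{p+1}$. Then $[t,E_{p,p+1}]$ is a nonzero multiple of $E_{p,p+1}$. This shows first that $E_{p,p+1}\in P$, and then that $E_{p,p+1}\in[P,Q]\subseteq K$. Taking brackets with upper triangular matrix units gives $R_p\subseteq K\subseteq Q$. Since $K'$ commutes with $R_p$, it lies in $R_p$. Since $K'$ commutes with $t$, it does not contain $E_{p,p+1}$. So $\dim K'<\dim K$, a contradiction.

By the claim, the diagonal parts of $P$ and $Q$ have total dimension at most $n-1$. Also, for each ordered pair $i\ne j$, at most one of $E_{ij}\in P$ and $E_{ji}\in Q$ holds, as otherwise $E_{ii}-E_{jj}\in K\subseteq P\cap Q$. Hence $\dim P+\dim Q\le(n-1)+n(n-1)$.
\end{proof}

We will need one case of equality.

\begin{lemma}\label{lem:parabolic}
Let $P\subseteq\fsl_n$ be a Lie subalgebra with ideals $K,K'$ such that $[K,K']=0$, $0<\dim K\le\dim K'$ and $\dim P+\dim K=n^2-1$. Then $P$ is the stabilizer of a subspace $0\ne U\subsetneq\CC^n$, and $K=K'=R_U$.
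\end{lemma}

\begin{proof}
Suppose first that $P,K,K'$ are stable under upper triangular matrices. The count above, with $Q=K$, is then tight. So $P$ contains all traceless diagonal matrices, and for $i\ne j$ we have $E_{ji}\in K$ if and only if $E_{ij}\notin P$. It follows that $P$ contains all traceless upper triangular matrices. Hence $P$ is an algebra of block upper triangular matrices, and $K$ is its strictly block upper triangular part. As $K\ne0$, we have $R_p\subseteq K$ for some $p$. Then $K'\subseteq R_p$. Comparing dimensions gives $K=K'=R_p$, so there are exactly two blocks.

In general, the hypotheses are closed, so the closure of the $\SL_n$-orbit of $(P,K,K')$ contains a triple of the form just found. The orbit of that triple is a Grassmannian of dimension $\codim P$. The orbit of $(P,K,K')$ has dimension at most $\codim P$, because $P$ normalizes all three spaces. By Lemma~\ref{lem:basic}(1), the two orbits coincide.
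\end{proof}

\subsection{Subspaces of bounded rank}

For Theorem~\ref{th:format} we use two classical facts.

\begin{lemma}[Flanders \cite{Fla}]\label{lem:flanders}
If $f$ has maximal rank in a linear space of linear maps, then $g(\ker f)\subseteq\im f$ for every $g$ in that space.
\end{lemma}

\begin{proof}
Otherwise $f+\varepsilon g$ has larger rank than $f$ for small $\varepsilon\ne0$.
\end{proof}

\begin{lemma}[Atkinson--Lloyd \cite{AL}, Eisenbud--Harris {\cite[Theorem~1.1]{EH}}]\label{lem:ranktwo}
Let $\mathcal S\subseteq A\otimes C$ be a space of matrices of rank at most $2$. Then the columns of $\mathcal S$ span at most two dimensions, or the rows do, or $\mathcal S$ is equivalent to the space of skew-symmetric $3\times3$ matrices padded with zeros, or $\mathcal S\subseteq u\otimes C+A\otimes u'$ for some nonzero $u,u'$.
\end{lemma}

For tensors this has the following consequence.

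\begin{lemma}\label{lem:row}
Let $c>n\ge3$ and let $T\in\CC^n\otimes\CC^n\otimes\CC^c$ be concise with $\Q_2(T)=2$. Then $T\cong\mathsf R_n$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ranktwo} to the slice span in direction $2$. Conciseness leaves only the last alternative. The contractions of $T$ in direction $3$ with covectors that vanish on $u'$ then lie in $u\otimes\CC^n$, and they form a space of dimension $c-1\ge n$. So the slice span in direction $3$ is $u\otimes\CC^n+\CC M$ for some $M$. By conciseness $M$ has rank $n-1$ modulo $u$, so adding an element of $u\otimes\CC^n$ makes it invertible.
\end{proof}

\section{Ordering argument}

In this section we prove Theorem~\ref{th:order}. The listed tensors attain the bound by Example~\ref{ex:prod} and Theorem~\ref{th:HZ}. Let $T$ be concise, put $m_i\coloneqq n_i^2-1$, and let
\[
\fh\coloneqq\{X\in\fsl(V_1)\oplus\cdots\oplus\fsl(V_k):X\cdot T\in\CC T\}.
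\]
Taking traceless parts maps the Lie algebra of $G_T$ onto $\fh$, with a kernel of dimension $k-1$. So $\dim G_T=\dim\fh+k-1$, and the bound to be proved is $2\dim\fh\le\sum_{i\le2\lfloor k/2\rfloor}m_i$.

If $k$ is even, we append a factor $\CC$. This affects neither $\fh$ nor conciseness. From now on $k$ is therefore odd, $n_{k-1}\ge2$ and $n_k\ge1$, and the bound reads
\begin{equation}\label{eq:goal}
2\dim\fh\le m_1+\cdots+m_{k-1}.
\end{equation}

\paragraph{Step 1: Filtration by supports.}
For $S\subseteq[k]$, let $\fh_S$ be the ideal of elements of $\fh$ whose components outside $S$ vanish. Let $\pi_i$ be the projection to $\fsl(V_i)$. For $i\notin S$ define
\[
P_i(S)\coloneqq\pi_i(\fh_{S\cup\{i\}}),\qquad\fp_i\coloneqq\pi_i(\fh).
\]
We omit braces around small sets. The spaces $P_i(S)$ are ideals of $\fp_i$, and they increase with $S$. By conciseness $P_i(\emptyset)=0$. Brackets are taken componentwise, so
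\begin{equation}\label{eq:bracket}
[P_i(S),P_i(S')]\subseteq P_i(S\cap S').
\end{equation}
The kernel of $\pi_i$ on $\fh_{S\cup\{i\}}$ is $\fh_S$. Hence, for distinct indices $i_1,\dots,i_l$,
\begin{equation}\label{eq:chain}
\dim\fh_{\{i_1,\dots,i_l\}}=\sum_{t=1}^l\dim P_{i_t}(i_1,\dots,i_{t-1}).
\end{equation}
In particular, the Lie algebras $P_i(j)$, $\fh_{\{i,j\}}$ and $P_j(i)$ are isomorphic. Let $h_{ij}$ be their dimension.

\paragraph{Step 2: Upper bound.}
Repeatedly remove from $[k]$ a pair $\{i,j\}$ for which $h_{ij}$ is largest among the remaining pairs. As $k$ is odd, one index $v$ is left over. For $i\ne v$, let $i'$ be the index removed together with $i$. By construction $h_{iv}\le h_{ii'}$.

\begin{claim}\label{cl:local}
For every $i\ne v$ and every partition $[k]\setminus\{i,v\}=S\sqcup S'$,
\[
\dim P_i(S\cup\{v\})+\dim P_i(S'\cup\{v\})\le m_i.
\]
\end{claim}

\begin{proof}
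We may assume $i'\in S$. By \eqref{eq:bracket}, Theorem~\ref{th:commuting} applies to $P=P_i(S\cup\{v\})$, $Q=P_i(S'\cup\{v\})$, $K=P_i(v)$ and $K'=P_i(i')$.
\end{proof}

Order $[k]\setminus\{v\}$ arbitrarily, and let $S_i$ and $S_i'$ be the sets of indices before and after $i$. Apply \eqref{eq:chain} twice, with $v$ first and the other indices in this order or in the reverse order. Adding the results gives
\[
2\dim\fh=\sum_{i\ne v}\bigl(\dim P_i(S_i\cup\{v\})+\dim P_i(S_i'\cup\{v\})\bigr)\le\sum_{i\ne v}m_i.
\]
Since $m_v\ge m_k$, this proves \eqref{eq:goal}.

\paragraph{Step 3: Equality.}
Suppose that \eqref{eq:goal} is an equality. Then $n_v=n_k$, and $n_i\ge2$ for $i\ne v$. Since the ordering was arbitrary, Claim~\ref{cl:local} is an equality for every $i\neq v$ and every partition. Taking $S'=\emptyset$ gives
\begin{equation}\label{eq:tight}
\dim\fp_i+h_{iv}=m_i.
\end{equation}
By Lemma~\ref{lem:parabolic}, each $i\ne v$ has one of two types:
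\begin{itemize}
\item \emph{full}: $h_{iv}=0$ and $\fp_i=\fsl(V_i)$;
\item \emph{parabolic}: $\fp_i$ is the stabilizer of a subspace $0\ne U\subsetneq V_i$, and $P_i(v)=P_i(i')=R_U$.
\end{itemize}
For both types, $\dim\fp_i>m_i/2>h_{iv}$.

\begin{claim}\label{cl:pairs}
There is an involution $\sigma$ of $[k]\setminus\{v\}$ without fixed points such that $P_i(\sigma(i),v)=\fp_i$ for all $i\neq v$, and $\sigma(i)=i'$ if $i$ is parabolic.
\end{claim}

\begin{proof}
We first find $\sigma(i)\notin\{i,v\}$ with
\begin{equation}\label{eq:sigma}
P_i([k]\setminus\{i,\sigma(i)\})=P_i(v).
\end{equation}
If $i$ is parabolic, take $\sigma(i)=i'$. The left side then contains $R_U$ and commutes with $P_i(i')=R_U$, so it equals $R_U$. If $i$ is full, each $P_i(S)$ is zero or $\fsl(V_i)$. If $P_i([k]\setminus\{i,j\})$ were $\fsl(V_i)$ for all $j\notin\{i,v\}$, then repeated use of \eqref{eq:bracket} would give $P_i(v)=\fsl(V_i)$. Since $P_i(v)=0$, some $j$ can serve as $\sigma(i)$.

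Equality in Claim~\ref{cl:local}, with \eqref{eq:tight} and \eqref{eq:sigma}, gives $P_i(\sigma(i),v)=\fp_i$. For $j=\sigma(i)$, we get from \eqref{eq:chain} that
\begin{equation}\label{eq:triple}
h_{jv}+\dim\fp_i=\dim\fh_{\{i,j,v\}}=h_{iv}+\dim P_j(i,v).
\end{equation}
As $\dim\fp_i>h_{iv}$, we have $P_j(i,v)\ne P_j(v)$. By \eqref{eq:sigma} for $j$, this forces $\sigma(j)=i$.
\end{proof}

Consider a pair $\{i,j\}$ with $j=\sigma(i)$. The algebra $\fh_{\{i,j\}}\cong P_i(j)$ is nonzero and abelian if $i$ is parabolic, and it is zero or simple if $i$ is full. So $i$ and $j$ have the same type. We finish by induction on $k$.

Suppose that $\fh_{\{i,j\}}$ is simple for some pair. Then it annihilates $T$ and acts irreducibly on $V_i$ and on $V_j$. By Schur's lemma, its invariants in $V_i\otimes V_j$ are the multiples of one isomorphism $V_i^*\to V_j$. So $T\cong\mathsf I_{n_i}\otimes T'$ after permuting factors. The tensor $T'$ is concise, its smallest dimension is still $n_k$, and it attains the bound by Example~\ref{ex:prod}. If $T'$ has order one, then conciseness forces it to be the appended factor $\CC$. Otherwise the induction hypothesis applies to $T'$.

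Suppose now that $\fh_{\{i,j\}}$ is simple for no pair. For each pair we then have $h_{ij}=h_{iv}=h_{jv}$, and all elements of $\fh_{\{i,j\}}$ are nilpotent. By \eqref{eq:triple} and \eqref{eq:tight} we get $n_i=n_j$. Moreover,
\[
\dim P_v(i,j)=\dim\fh_{\{i,j,v\}}-h_{ij}=\dim\fp_i>m_i/2\ge m_v/2.
\]
For two different pairs, these subspaces of $\fsl(V_v)$ would commute by \eqref{eq:bracket}. This contradicts Theorem~\ref{th:commuting} with $K=K'=0$. So there is only one pair, and $k=3$.

It remains to see that $n_v=n_i$. The stabilizer of the line $\CC T$ in $\SL(V_1)\times\SL(V_2)\times\SL(V_3)$ has Lie algebra $\fh$. Its image in $\SL(V_i)$ contains a maximal torus, so it contains a torus of dimension $n_i-1$. The Lie algebra of this torus meets $\ker\pi_v=\fh_{\{i,j\}}$ trivially, since the latter consists of nilpotent elements. Hence $\SL(V_v)$ contains a torus of dimension $n_i-1$, and $n_v=n_i$. By Theorem~\ref{th:HZ}, $T$ is isomorphic to $\mathsf D$ or to a permutation of $\mathsf N_{n_k}$. This proves Theorem~\ref{th:order}.\qed

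\section{Row and column profiles at a generic point}\label{sec:profiles}

For $c=b$, Theorem~\ref{th:format} is a special case of Theorem~\ref{th:order}. In Sections~\ref{sec:profiles}--\ref{sec:filtration} we therefore let $T\in A\otimes B\otimes C$ be concise of format $a\times b\times c$, with
\[
a,b\ge2,\qquad n\coloneqq\max(a,b),\qquad r\coloneqq c-n\ge1,\qquad\delta\coloneqq|a-b|.
\]
Here we do not assume $a\le b$. Let $L\subseteq A\otimes B$ be the slice span in direction $3$. We treat $M\in L$ as a matrix with $\col M\subseteq A$ and $\row M\subseteq B$. For $\alpha\in A^*$ and $\beta\in B^*$ define
\[
\phi:L\to A\oplus B,\quad M\mapsto(M\beta,\alpha M),\qquad L_1\coloneqq\{M\in L:\alpha M\beta=0\},\qquad L_2\coloneqq\ker\phi.
\]
Put $W\coloneqq\phi(L_1)$. Let $A_0\coloneqq W\cap A$ and $B_0\coloneqq W\cap B$, and let $A_1\coloneqq L_1\beta$ and $B_1\coloneqq\alpha L_1$ be the projections of $W$.

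\begin{lemma}\label{lem:good}
For generic $(\alpha,\beta)$ the following hold.
\begin{enumerate}[\upshape(1)]
\item $L_1$ is a hyperplane in $L$, its columns span $A$, and its rows span $B$.
\item Let $M\in L$. If $M\beta=0$, then $\col M\subseteq L\beta$. If $\alpha M=0$, then $\row M\subseteq\alpha L$.
\item $L_2\subseteq A_0\otimes B_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C'$ be the span of all $u\in C$ such that the slice span in direction $1$ contains $x\otimes u$ for some $x\ne0$. Independent vectors $u$ give independent slices, so $\dim C'\le a<c$. The contractions $T(\alpha,\beta)$ span $C$, so generically $u\coloneqq T(\alpha,\beta)\notin C'$. The space $L_1$ consists of the contractions of $T$ with covectors that vanish on $u$, so it is a hyperplane. If $\xi L_1=0$ for some nonzero $\xi\in A^*$, then the nonzero slice $T(\xi)$ lies in $B\otimes u$, contrary to $u\notin C'$. Rows are treated in the same way, using $b<c$.

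(2) Apply Lemma~\ref{lem:flanders} to the linear spaces of maps $M\mapsto M\beta'$ and $M\mapsto\alpha'M$ on $L$, where $\beta'$ and $\alpha'$ vary.

(3) Apply Lemma~\ref{lem:flanders} to the linear space of maps $M\mapsto(M\beta',\alpha'M)$. For $M\in L_2$ and any $\beta'$, it gives $(M\beta',0)=\phi(M')$ for some $M'\in L$. Then $\alpha M'=0$, so $M'\in L_1$ and $M\beta'\in A_0$. Thus $\col M\subseteq A_0$, and similarly $\row M\subseteq B_0$.
\end{proof}

Fix a generic pair $(\alpha,\beta)$ and put
\[
y\coloneqq\dim A_0,\qquad z\coloneqq\dim B_0,\qquad w\coloneqq\dim W-y-z,\qquad s\coloneqq\dim L_2.
\]
After exchanging $A$ and $B$ if necessary, $y\le z$. We have $\dim A_1=y+w$ and $\dim B_1=z+w$. The spaces $A_1=L\beta\cap\ker\alpha$ and $B_1=\alpha L\cap\ker\beta$ are hyperplanes in $L\beta$ and $\alpha L$. In particular $\Q_2(T)=y+w+1$. Put
\[
p\coloneqq n-1-y-w,\qquad q\coloneqq n-1-z-w.
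\]
Since $c=1+y+z+w+s$, we have
\begin{equation}\label{eq:params}
p\ge q\ge0,\qquad p-q=z-y,\qquad r=y+s-q=z+s-p.
\end{equation}
Also $y\ge1$, because otherwise $s=0$ by Lemma~\ref{lem:good}(3), and then $r\le0$.

Let $d\coloneqq y+z+w$. Choose $M_1,\dots,M_d\in L_1$ whose images under $\phi$ form a basis of $W$, such that the first $y$ images span $A_0$ and the next $z$ span $B_0$. Define the \emph{column profile} $\kappa$ and the \emph{row profile} $\rho$ by
\begin{align*}
U_i&\coloneqq A_1+\textstyle\sum_{j\le i}\col M_j,&\kappa_i&\coloneqq\dim U_i-\dim U_{i-1},\\
U_i'&\coloneqq B_1+\textstyle\sum_{j\le i}\row M_j,&\rho_i&\coloneqq\dim U'_i-\dim U'_{i-1}.
\end{align*}
We order $M_1,\dots,M_y$ so that $\kappa_1>0$ unless $U_y=A_1$.

\begin{lemma}\label{lem:profile}
We have $U_d=A$ and $U'_d=B$. Moreover, $(\rho_1,\dots,\rho_y)=(1,0,\dots,0)$ and $(\kappa_{y+1},\dots,\kappa_{y+z})=(1,0,\dots,0)$.
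\end{lemma}

\begin{proof}
The $M_i$ together with $L_2\subseteq A_1\otimes B_1$ span $L_1$, so the first statement follows from Lemma~\ref{lem:good}(1). For $i\le y$ we have $\alpha M_i=0$ and $M_i\beta\ne0$. By Lemma~\ref{lem:good}(2), $\row M_i$ lies in $\alpha L$ but not in its hyperplane $B_1$, so $U_i'=\alpha L$. In the same way $A_1+\col M_i=L\beta$ for $y<i\le y+z$. Since $A_1\subseteq U_y\subseteq\ker\alpha$, the space $U_y+L\beta$ has dimension $\dim U_y+1$.
\end{proof}

We collect the other entries of the profiles in the sums
\[
p_1\coloneqq\sum_{i\le y}\kappa_i,\qquad q_1\coloneqq\sum_{y<i\le y+z}\rho_i,\qquad p_2\coloneqq\sum_{i>y+z}\kappa_i,\qquad q_2\coloneqq\sum_{i>y+z}\rho_i.
\]
By Lemma~\ref{lem:profile}, $p_1+p_2=a-1-y-w$ and $q_1+q_2=b-1-z-w$. Hence
\begin{equation}\label{eq:sums}
p_1+p_2\le p,\qquad q_1+q_2\le q,\qquad p_1+p_2+q_1+q_2=p+q-\delta.
\end{equation}

\section{Profile numerics}\label{sec:numerics}

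Write $x_+=\max(x,0)$, and define
\[
f_i\coloneqq\kappa_i\rho_i+\min\bigl\{s,\ yz-(y-\rho_i)_+(z-\kappa_i)_+\bigr\},\qquad\Sigma\coloneqq\sum_{i=1}^df_i,\qquad\lambda\coloneqq\kappa_1(z-\kappa_1)_+.
\]
The following bound is proved in Section~\ref{sec:filtration}.

\begin{theorem}\label{th:profile}
$\dim G_T\le a+b+y^2+z^2+w(y+z+w)+\Sigma-\lambda$.
\end{theorem}

We first deduce Theorem~\ref{th:format} from it. Split $\Sigma=\Sigma_1+\Sigma_2+\Sigma_3$ into its first $y$, next $z$ and last $w$ terms.

\begin{lemma}\label{lem:aux}
We have $\Sigma_3\le p_2q_2+\min\{ws,\ yp_2+zq_2\}$, and
\begin{enumerate}[\upshape(a)]
\item $\Sigma_1\le\kappa_1+sy$ and $\Sigma_2\le q_1+sz$;
\item $\Sigma_1\le yp_1+z$ and $\Sigma_2\le zq_1+y$;
\item if $s\ge1$, then $\Sigma_1\le p_1+sy-(y-1)$ and $\Sigma_2\le q_1+sz-(z-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We always have $f_i\le\kappa_i\rho_i+\min\{s,\ y\kappa_i+z\rho_i\}$. This gives the bound on $\Sigma_3$. For $\Sigma_1$, recall that $\rho_1=1$ and $\rho_2=\cdots=\rho_y=0$. Then (a) is immediate. For (b), use also $f_1\le\kappa_1+yz-(y-1)(z-\kappa_1)=y\kappa_1+z$. For (c), note that $f_i\le\kappa_i+s-1$ for $2\le i\le y$, because $f_i\le s$, and $f_i=0$ when $\kappa_i=0$. The bounds on $\Sigma_2$ follow in the same way.
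\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:format} for $c>b$]
We must prove $\dim G_T\le n^2+r^2+1-\delta$ and find the equality cases when $\delta=0$. Expanding $(n-1)^2=(y+w+p)(z+w+q)$ and $r^2=(y+s-q)(z+s-p)$, and using \eqref{eq:params} and $a+b=2n-\delta$, we get
\[
n^2+r^2+1-\delta=a+b+y^2+z^2+w(y+z+w)+R,
\]
where
\begin{align}
R&=w(p+q)+pq+s(y+z)+(p-s)(q-s)\label{eq:R1}\\
&=w(p+q)+pq+sy+qz+r(s-q).\label{eq:R2}
\end{align}
The tensor $\mathsf R_n$ satisfies the bound with equality by Example~\ref{ex:row}. By Lemma~\ref{lem:row} we may therefore assume:
\begin{equation}\label{eq:notrow}
\text{if $\delta=0$ and $n\ge3$, then $y+w\ge2$.}
\end{equation}
We show that $\Sigma-\lambda\le R$, and that for $\delta=0$ equality implies $s=p=q=0$. We use \eqref{eq:params} and \eqref{eq:sums} throughout.

\emph{Case 1: $s=0$.} Here $\kappa_1\le p=z-r<z$ and $R=w(p+q)+2pq$. Since $q\le p$, we have $q_1+p_2q_2\le pq$. Lemma~\ref{lem:aux}(a) gives
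\[
\Sigma-\lambda\le pq-\kappa_1(z-1-\kappa_1)\le R.
\]
Suppose that equality holds with $\delta=0$ and $p>0$. Then $w=q=0$, so $p_1=p>0$, and $\kappa_1>0$ by our ordering. Hence $z-1=\kappa_1\le z-r$. This gives $y=r=1$ and $n=p+2\ge3$, contrary to \eqref{eq:notrow}.

\emph{Case 2: $1\le s\le q$.} By \eqref{eq:R1} and Lemma~\ref{lem:aux}(c),
\[
R-\Sigma\ge w(p+q)+pq+(y+z-2)-p_1-q_1-\Sigma_3.
\]
Suppose $p_2\ge1$. Then $w\ge1$ and $p_1+q_1+p_2q_2\le p_1+p_2q\le pq$, so $R-\Sigma\ge w(p+q-s)>0$. The same holds if $q_2\ge1$. If $p_2=q_2=0$, then $\Sigma_3=0$ and $p_1+q_1=p+q-\delta\le pq+1-\delta$, so
\[
R-\Sigma\ge\delta+w(p+q)+y+z-3.
\]
For $\delta\ge1$ this is nonnegative. For $\delta=0$ it is positive: we have $n\ge1+z+q\ge3$, so \eqref{eq:notrow} gives $w\ge1$ or $z\ge y\ge2$.

\emph{Case 3: $q<s\le p$.} Use Lemma~\ref{lem:aux}(a) for $\Sigma_1$ and (b) for $\Sigma_2$ to get
\[
\Sigma\le(\kappa_1+sy)+(qz+y)+(p_2q+wp).
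\]
We have $\kappa_1+p_2q-\lambda\le pq$. For $q\ge1$ this follows from $\kappa_1+p_2\le p$. For $q=0$ we have $\kappa_1\le p=z-y<z$, so $\lambda\ge\kappa_1$. Since $r(s-q)\ge r>y$, comparison with \eqref{eq:R2} gives $\Sigma-\lambda<R$.

\emph{Case 4: $s>p$.} By Lemma~\ref{lem:aux}(b) and \eqref{eq:R1},
\[
\Sigma\le pq+y(p+1)+z(q+1)\le pq+s(y+z)<R.
\]

By Theorem~\ref{th:profile}, the inequality is proved. With Example~\ref{ex:null}, it shows that $\mathsf N_{n,r}$ has stabilizer dimension exactly $n^2+r^2+1$.

Finally, suppose $\dim G_T=n^2+r^2+1$. Then $\delta=s=p=q=0$, so $y=z=r$, $A_1=\ker\alpha$ and $B_1=\ker\beta$. Choose bases of $A$ and $B$ such that $\alpha$ and $\beta$ are the first coordinates, $A_0$ and $B_0$ are spanned by $e_2,\dots,e_{r+1}$, and $W$ is spanned by $A_0$, $B_0$ and the vectors $(e_i,e_i)$ with $i\ge r+2$. Act on both sides with $\diag(1,\varepsilon,\dots,\varepsilon)$. As $\varepsilon\to0$, an element of $L\setminus L_1$ tends to a nonzero multiple of $E_{11}$. An element of $L_1$, divided by $\varepsilon$, tends to its first row and column. So $L$ tends to the slice span of $\mathsf N_{n,r}$. The two orbits have the same dimension by \eqref{eq:omega}, and Lemma~\ref{lem:basic}(1) gives $T\cong\mathsf N_{n,r}$.
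\end{proof}

\section{Filtration argument}\label{sec:filtration}

It remains to prove Theorem~\ref{th:profile}. The Lie algebra of $G_T$ is isomorphic to
\[
\fg\coloneqq\{(X,Y)\in\End(A)\oplus\End(B):XM+MY^T\in L\text{ for all }M\in L\}.
\]

\paragraph{Step 1: Fix the generic point.}
The subspace $\fg_0\coloneqq\{(X,Y)\in\fg:\alpha\circ X=0,\ \beta\circ Y=0\}$ has codimension at most $a+b$. For $(X,Y)\in\fg_0$ and $M\in L_1$ we have
\[
XM+MY^T\in L_1,\qquad\phi(XM+MY^T)=(X\oplus Y)\phi(M).
\]
So $X\oplus Y$ preserves $W$, and hence also $A_0$ and $B_0$. Restriction to $W$ defines a linear map
\[
\theta:\fg_0\to\fq\coloneqq\{Z\in\End(W):ZA_0\subseteq A_0,\ ZB_0\subseteq B_0\},
\]
and $\dim\fq=y^2+z^2+w(y+z+w)$. It suffices to show that $\dim\ker\theta\le\Sigma$ and that $\im\theta$ has codimension at least $\lambda$ in $\fq$. For both we use the spaces
\[
A^{(i)}\coloneqq\{M_i\eta:\eta\in B^*,\ \eta(U'_{i-1})=0\},\qquad B^{(i)}\coloneqq\{\xi M_i:\xi\in A^*,\ \xi(U_{i-1})=0\},
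\]
which have dimensions $\rho_i$ and $\kappa_i$.

\paragraph{Step 2: The kernel.}
If $(X,Y)\in\ker\theta$, then $XA_1=0$, $YB_1=0$, and $XM_i+M_iY^T\in L_2$ for every $i$. Put
\[
F_i\coloneqq\{(X,Y)\in\ker\theta:XU_i=0,\ YU'_i=0\}.
\]
Then $F_0=\ker\theta$, and $F_d=0$ by Lemma~\ref{lem:profile}. So the next claim gives $\dim\ker\theta\le\Sigma$.

\begin{claim}
$\dim F_{i-1}-\dim F_i\le f_i$.
\end{claim}

\begin{proof}
The map $(X,Y)\mapsto(XM_i,M_iY^T)$ on $F_{i-1}$ has kernel $F_i$. Its values are pairs in $(A\otimes B^{(i)})\oplus(A^{(i)}\otimes B)$ whose sum lies in $L_2$. The pairs with sum zero form a space of dimension $\dim(A^{(i)}\otimes B^{(i)})=\kappa_i\rho_i$. The possible sums form a subspace of $L_2$, which has dimension $s$. By Lemma~\ref{lem:good}(3), they also lie in the kernel of the natural map
\[
A_0\otimes B_0\to(A/A^{(i)})\otimes(B/B^{(i)}).
\]
This map has rank at least $(y-\rho_i)_+(z-\kappa_i)_+$, and the claim follows.
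\end{proof}

\paragraph{Step 3: The image.}
We have $\row M_1\subseteq\alpha L$ and $M_1\beta\in A_1$, so $B^{(1)}\subseteq\alpha L\cap\ker\beta=B_1$. Embed $\Hom(B_1,B_0)$ in $\fq$ by sending $\psi$ to the map $Z_\psi:(x,x')\mapsto(0,\psi x')$.

\begin{claim}
If $Z_\psi\in\im\theta$, then $\psi(B^{(1)})\subseteq B^{(1)}$.
\end{claim}

\begin{proof}
Let $Z_\psi=\theta(X,Y)$. Then $XA_1=0$ and $Y|_{B_1}=\psi$. Since $Z_\psi$ kills $\phi(M_1)\in A_0$, we have $XM_1+M_1Y^T\in L_2\subseteq A_1\otimes B$. Contracting with a covector $\xi$ that vanishes on $A_1$ gives $\psi(\xi M_1)=-(\xi\circ X)M_1$. This vector lies in $B^{(1)}$, because $\xi\circ X$ vanishes on $A_1$.
\end{proof}

The maps $\psi$ that preserve $B^{(1)}$ form a subspace of $\Hom(B_1,B_0)$ of codimension
\[
\kappa_1\bigl(z-\dim(B_0\cap B^{(1)})\bigr)\ge\lambda.
\]
Hence $\im\theta$ has codimension at least $\lambda$ in $\fq$. This proves Theorem~\ref{th:profile}, and with it Theorem~\ref{th:format}.\qed

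\section{Young diagram argument}

We now prove Theorem~\ref{th:asymp}. For a Young diagram $\Lambda\subseteq[a]\times[b]$, let $L_\Lambda$ be the span of the $E_{ij}$ with $(i,j)\in\Lambda$. These are exactly the subspaces of $\CC^{a\times b}$ fixed by the upper triangular subgroup of $\GL_a\times\GL_b$. Let $\omega_1$ be the number of unordered pairs of rows of $[a]\times[b]$ in which $\Lambda$ has different lengths, and define $\omega_2$ in the same way for columns.

\begin{lemma}\label{lem:young}
We have $\omega(L_\Lambda)=\omega_1+\omega_2$. If $a\le b$, then every $c$-dimensional subspace $L\subseteq\CC^{a\times b}$ satisfies $\omega(L)\ge c(ab-c)/b^2$.
\end{lemma}

\begin{proof}
The stabilizer Lie algebra of $L_\Lambda$ contains all pairs of diagonal matrices. It is therefore spanned by these and by the elements $(E_{ij},0)$ and $(0,E_{ij})$ that it contains. It contains $(E_{ij},0)$ exactly when row $i$ is at least as long as row $j$, and similarly for columns. This gives the formula.

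For the inequality we may assume $L=L_\Lambda$ by Lemma~\ref{lem:basic}. Take cells $(i,j)\in\Lambda$ and $(i',j')\notin\Lambda$. If $(i',j)\notin\Lambda$, then row $i$ is longer than row $i'$. Otherwise column $j$ is longer than column $j'$. Counting such pairs of cells gives $c(ab-c)\le b^2\omega_1+a^2\omega_2\le b^2\omega(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asymp}]
Let $F$ be the main term. If $c\ge a+b$, then $\dim G_T\le F$ by \eqref{eq:omega} and Lemma~\ref{lem:young}. If $c<a+b$, then $c(ab-c)/b^2\le2a$, and Theorem~\ref{th:format} gives $\dim G_T\le F+2a+1$.

For the lower bound we may assume $a\ge10$, since $F\le2b^2$. Put $t\coloneqq\lceil\sqrt a\rceil\le a/2-1$.

Suppose $r\coloneqq c-b<a$. Take the following $b\times c$ matrices as slices in direction $1$: the matrix $(I_b\ \,0)$, the units $E_{1,b+1},\dots,E_{1,b+r}$, and $a-1-r$ distinct units in the top left $t\times t$ block. This tensor is concise, and its stabilizer contains a copy of $\GL_{b-t}\times\GL_r$. So its stabilizer dimension is at least $(b-t)^2+r^2\ge F-2bt$.

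Suppose $c\ge a+b$. Write $ab-c=u(b-1)+e$ with $0\le e<b-1$, so that $u\le a-2$. We construct a Young diagram with $ab-c$ cells inside $[a-1]\times[b-1]$.
\begin{itemize}
\item If $u\le a/2$, take $u$ rows of length $b-1$, and spread $e$ cells as evenly as possible over the next $t$ rows.
\item If $u>a/2$, take $u+1$ rows of length $b-1$, and remove $b-1-e$ cells as evenly as possible from the last $t$ of them.
\end{itemize}
Let $\Lambda$ be its complement in $[a]\times[b]$, rotated by a half turn. Then $\Lambda$ has $c$ cells and contains the first row and column, so $L_\Lambda$ defines a concise tensor. Apart from $t$ exceptional rows, there are at most $u$ rows of one length and at most $a-u$ of another. All but at most $\lceil b/t\rceil+1$ columns have the same length. Hence
\[
\omega(L_\Lambda)\le u(a-u)+ta+(\lceil b/t\rceil+1)b.
\]
Since $|u-(ab-c)/b|\le1$, we have $u(a-u)\le c(ab-c)/b^2+a$. By \eqref{eq:omega}, the stabilizer dimension is at least $F-O(b^2/\sqrt a)$.
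\end{proof}

\begin{remark}\label{rem:arith}
Fix $m\ge1$ and let $n>m$. Every subspace of codimension $m$ in $\CC^{n\times n}$ defines a concise tensor, so the maximum in format $n\times n\times(n^2-m)$ is attained by some $L_\Lambda$. If the complement of $\Lambda$ meets $i$ rows and $j$ columns, then $\omega(L_\Lambda)=(i+j)n+O_m(1)$. The smallest possible value of $i+j$ is $\lceil2\sqrt m\rceil$. So the maximum is $2n^2-\lceil2\sqrt m\rceil\,n+O_m(1)$.
\end{remark}

\end{document}
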